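\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convergence of the quasi-potential]
{A short proof of the convergence of the quasi-potential for 2D stochastic
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Navier-Stokes equation with an additive noise
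that becomes white in space as $\delta\searrow0$. Brze\'zniak, Cerrai and
Freidlin showed, by relaxation and $\Gamma$-convergence on an infinite time
interval, that its quasi-potential $U_\delta$ converges to the quasi-potential
$U$ formally associated with space-time white noise. We prove their theorem on
finite time intervals, by one energy estimate for a feedback control.

The earlier proof requires the noise to be smoothed by $\beta<1/2$ derivatives.
Ours works for every $\beta>0$, at every point where $U_\delta$ is finite. These
points include the whole domain of the power $(1+\beta)/2$ of the Stokes operator
on the torus and, exactly when $\beta<3/2$, in a bounded domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cO\subset\mathbb{R}^2$ be a bounded domain with smooth boundary. We study
the randomly forced Navier-Stokes equation in $\cO$, with Dirichlet boundary
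conditions, in its functional form
\[
du(t)+\big[Au(t)+B(u(t))\big]\,dt=\sqrt{\eps}\,Q_\delta\,dW(t).
\]
Here $A$ is the Stokes operator in the space $H$ of square integrable solenoidal
fields, $B$ is the convection term and $W$ is a cylindrical Wiener process in $H$.
The operator $Q_\delta$ smooths by $\beta>0$ derivatives and tends to the identity
as $\delta\searrow0$. The model case is $Q_\delta=(I+\delta A^{\beta/2})^{-1}$.
For fixed $\delta>0$, the small noise behavior is governed by the action
\[
S^\delta_{-T}(u)=\frac12\int_{-T}^0
\big|Q_\delta^{-1}\big(u'+Au+B(u)\big)\big|_H^2\,dt
\]
and by the quasi-potential $U_\delta(\phi)$, the infimum of the action over all
paths that lead from $0$ to $\phi$ in finite time. With $Q_0=I$, the same formulas
define $S_{-T}$ and $U$.

\medskip

The main result of Brze\'zniak, Cerrai and Freidlin
\cite[Theorem 8.3]{BCF}\footnote{Statements of \cite{BCF} are numbered as in its
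arXiv version.} is
\begin{equation}\label{main}
\lim_{\delta\to0}U_\delta(\phi)=U(\phi),\qquad \phi\in D(A^{\frac{1+\beta}2}).
\end{equation}
They represent $U_\delta$ and $U$ as minima over paths on $(-\infty,0]$, prove that
the actions are lower semi-continuous and equi-coercive there, and identify the
$\Gamma$-limit by relaxation. These steps rest on a regularity theory for the
Navier-Stokes equation in the domains of fractional powers of $A$.

Our purpose is to prove \eqref{main} without these tools. Clearly $U_\delta\ge U$,
and $S^\delta_{-T}(u)\to S_{-T}(u)$ as soon as the force $u'+Au+B(u)$ is regular in
space. So the whole problem is to regularize the force \emph{without moving the
endpoint of the path}. We do this in two steps.

First, we prolong the path by going backward from $\phi$ along the curve
$e^{tA}\phi$, $t\le0$, for a short time, and then returning. This costs as little
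as we like, and the new path $w$ has a known behavior near its final time $t=0$.
Second, we drive the equation by the force
\[
\mathbf{1}_{\{A\le\mu\}}\big(w'+Aw+B(w)-\mu\,(u-w)\big),\qquad \mu=\frac n{|t|}.
\]
At each time $t<0$ it involves finitely many modes. The feedback damps these modes
of $u-w$ at rate $\mu$, and viscosity does the same for the others. One energy
estimate then shows that $u$ arrives exactly at $\phi$, that its force is regular,
and that its action tends to that of $w$ as $n\to\infty$. The proof occupies
Sections \ref{sec-feedback}--\ref{sec-conv} and uses only classical facts, which
are listed in Section \ref{sec-prel}.

\medskip

The argument also settles the range of $\beta$. In \cite{BCF}, \eqref{main} is
stated with no upper bound on $\beta$, but its proof goes through
\cite[Theorem 6.2]{BCF}, where $\beta<1/2$. We prove \eqref{main} for all
$\beta<3/2$, and for all $\beta>0$ on the torus. With Dirichlet conditions and
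$\beta\ge3/2$ it is false, because $U_\delta$ is infinite at some smooth fields
(Appendix \ref{app}). The introduction of \cite{BCF} formulates the result as
convergence at every point where $U_\delta$ is finite. In that form we prove it for
every $\beta>0$ and both boundary conditions.

\medskip

We end with earlier work and the origin of the ideas. The study begun in \cite{BCF}
was continued in \cite{BC,CD,CP,BFZ}, which treat invariant measures and joint limits
in $\eps$ and $\delta$. We know of no other proof of \eqref{main}. Damping the low
modes goes back to Foias and Prodi \cite{FP}, and for constant $\mu$ our feedback is
the nudging term of Azouani, Olson and Titi \cite{AOT}. Acting on more and more modes
as the final time approaches is the strategy of Lebeau and Robbiano \cite{LR}. Xiang
\cite{X} used it, in feedback form, to bring small solutions of the 2D Navier-Stokes
equation to rest in finite time, and this is the closest construction to ours. Gains
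of order $1/|t|$ are familiar from couplings of diffusions \cite{Wa} and from
prescribed-time control \cite{SWHK}. Back-and-forth excursions are used, at the
initial time, in hydrodynamic large deviations \cite{BLM}, and the curve $e^{tA}\phi$
appears in \cite[Proposition 6.6]{BCF}. What we add is the combination of these
devices and the weighted estimate \eqref{key}, which controls the cost and the
regularity of the force together.

\section{Notation and preliminaries}\label{sec-prel}

Let $H$ and $V$ be the closures in $L^2(\cO;\mathbb{R}^2)$ and
$H^1(\cO;\mathbb{R}^2)$ of the smooth, compactly supported, divergence free fields.
Let $P$ be the orthogonal projection of $L^2$ onto $H$, and $A=-P\Delta$, with
$D(A)=V\cap H^2$. We fix an orthonormal basis $\{e_k\}$ of $H$ with
$Ae_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\cdots$. We write $|\cdot|$ and
$(\cdot,\cdot)$ for the norm and the scalar product of $H$, and
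\[
V_s=D(A^{s/2}),\qquad |x|_s=|A^{s/2}x|,\qquad s\ge0.
\]
Then $V_1=V$ and, by interpolation, $V_s\subset H^s$ for $s\le2$. In particular
$V_s\subset L^\infty$ for $s>1$. Everything below, except the appendix, applies also
to the torus, with spaces of mean zero periodic fields \cite{T83}.

We put $B(u,v)=P[(u\cdot\nabla)v]$ and $B(u)=B(u,u)$. Integration by parts and the
inequalities of Ladyzhenskaya and H\"older give (see \cite[Chapter III]{T01})
\begin{equation}\label{B}
\langle B(u,v),v\rangle=0,\qquad
|\langle B(v,w),v\rangle|\le c_0|v|\,|v|_1|w|_1,\qquad
|B(u,v)|\le|u|_{L^\infty}|v|_1 .
\end{equation}
By a \emph{path} we mean an element of
\[
\cW(-T,0)=L^2(-T,0;D(A))\cap H^1(-T,0;H),\qquad 0<T<\infty.
\]
This space embeds continuously in $C([-T,0];V)$ \cite[Chapter 1, Theorem 3.1]{LM}.
Hence, by \eqref{B}, the \emph{force}
\[
\cH(u)=u'+Au+B(u)
\]
depends continuously on $u\in\cW(-T,0)$ as an element of $L^2(-T,0;H)$. A \emph{weak
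solution} of $\cH(u)=f$ is a solution in $L^2(-T,0;V)\cap H^1(-T,0;V')$. We use the
classical well-posedness theorem in dimension two.

\begin{theorem}[{\cite[Theorems III.3.1, III.3.2 and III.3.10]{T01}}]\label{classical}
For every $f\in L^2(-T,0;H)$ there is exactly one weak solution of $\cH(u)=f$ with
$u(-T)=0$, and it belongs to $\cW(-T,0)$.
\end{theorem}

Of the conditions on the noise in \cite[Assumption 5.1]{BCF} we keep only the
following part, which is in force throughout.

\begin{assumption}\label{Q}
There is $\beta>0$ such that $Q_\delta$ is an isomorphism of $H$ onto $V_\beta$ for
every $\delta\in(0,1]$. For every $y\in V_\beta$, the norm $|Q_\delta^{-1}y|$
decreases to $|y|$ as $\delta\searrow0$.
\end{assumption}

For $\delta\in(0,1]$, the action $S^\delta_{-T}(u)$ is given by the formula of the
introduction if $u$ is a weak solution with force in $L^2(-T,0;V_\beta)$, and is
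$+\infty$ otherwise.\footnote{This is the rate function given by the contraction
principle; compare \cite{CP}. In \cite{BCF} the definition is first phrased with very
weak solutions, which are then identified with the weak ones
\cite[Lemma 3.8]{BCF}. We work with weak solutions from the start.} For $\delta=0$ we
replace $V_\beta$ by $H$ and drop the index $\delta$. By Theorem \ref{classical},
\[
U_\delta(\phi)=\inf\big\{S^\delta_{-T}(u)\,:\,T>0,\ u\in\cW(-T,0),\
u(-T)=0,\ u(0)=\phi\big\}.
\]
Assumption \ref{Q} shows that $U_\delta\ge U$ and, by dominated convergence, that
\begin{equation}\label{dom}
\cH(u)\in L^2(-T,0;V_\beta)\quad\Longrightarrow\quad
\lim_{\delta\to0}S^\delta_{-T}(u)=S_{-T}(u).
\end{equation}

\section{The skeleton equation with feedback}\label{sec-feedback}

We shall regularize forces that are not too rough near the final time. For
$g\in L^2(-T,0;H)$, let
\[
J(g)=\int_{-T}^0\sum_{k}\min\big\{\lambda_k,|t|^{-1}\big\}^{\beta}\,(g(t),e_k)^2\,dt.
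\]
Bounding the minimum by a weighted geometric mean, we get
\begin{equation}\label{J}
J(g)\le\int_{-T}^0|t|^{\alpha-\beta}\,|g(t)|_\alpha^2\,dt,\qquad 0\le\alpha\le\beta.
\end{equation}

\begin{definition}
A path $w\in\cW(-T,0)$ is called \emph{tame} if $J(\cH(w))<\infty$.
\end{definition}

For $t\le-\tau<0$ the integrand in $J(g)$ is at most $\tau^{-\beta}|g(t)|^2$. So
tameness depends only on the restriction of $w$ to an arbitrarily short interval
$[-\tau,0]$.

\begin{proposition}\label{feedback}
Let $w\in\cW(-T,0)$ be tame, with $w(-T)=0$. Then there are paths $u_n\in\cW(-T,0)$,
with the same two endpoints as $w$, such that
\[
\cH(u_n)\in L^2(-T,0;V_\beta),\qquad
\lim_{n\to\infty}\cH(u_n)=\cH(w)\ \text{ in }L^2(-T,0;H).
\]
\end{proposition}

\begin{proof}
Put $g=\cH(w)$ and $K=c_0^2\sup_t|w(t)|_1^2$, and fix $n\ge4(1+\beta+KT)$. For
$t\in[-T,0)$, let $\mu(t)=n/|t|$ and let $\Pi(t)$ be the orthogonal projection onto
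the span of the $e_k$ with $\lambda_k\le\mu(t)$. We define $u=u_n$ by
\begin{equation}\label{loop}
u'+Au+B(u)=f:=\Pi\big(g-\mu(u-w)\big),\qquad u(-T)=0.
\end{equation}
On each interval $[-T,-\tau]$, $\tau>0$, this is the Navier-Stokes equation with the
square integrable force $\Pi(g+\mu w)$ and the additional term $\mu\Pi u$ on the left.
That term is linear, bounded in $H$ and non-negative. It therefore preserves the usual
bounds on the Galerkin approximations, passes to their weak limit, and has the right
sign in the uniqueness estimate. Thus \eqref{loop} has a unique weak solution on
$[-T,0)$.

Let $v=u-w$ and $r=(I-\Pi)g$. Then $v(-T)=0$ and
\[
v'+Av+B(u,v)+B(v,w)=f-g=-\mu\Pi v-r.
\]
Taking the scalar product with $v$, and using \eqref{B} and Young's inequality, we get
\[
\frac12\frac{d}{dt}|v|^2+|v|_1^2+\mu|\Pi v|^2
\le\frac12|v|_1^2+\frac K2|v|^2+\frac\mu8|v|^2+\frac2\mu|r|^2 .
\]
Since $|v|_1^2\ge\mu|(I-\Pi)v|^2$, it follows that
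\[
\frac{d}{dt}|v|^2+\Big(\frac{3\mu}4-K\Big)|v|^2\le\frac4\mu|r|^2 .
\]
We multiply by $\mu^{1+s}$, where $0\le s\le\beta$. As $\mu'=\mu^2/n$ and $\mu\ge n/T$,
\[
\frac{d}{dt}\big(\mu^{1+s}|v|^2\big)
+\Big(\frac34-\frac{KT+1+s}{n}\Big)\mu^{2+s}|v|^2\le4\mu^s|r|^2 .
\]
The coefficient in parentheses is at least $1/2$. Integrating over $[-T,-\tau]$ and
letting $\tau\to0$, we obtain
\begin{equation}\label{key}
\int_{-T}^0\mu^{2+s}|v|^2\,dt\le8\int_{-T}^0\mu^{s}|r|^2\,dt .
\end{equation}
All three assertions follow from this estimate.

\smallskip
\emph{Convergence.} By \eqref{key} with $s=0$, and with norms taken in $L^2(-T,0;H)$,
\[
\|f-g\|\le\|\mu v\|+\|r\|\le4\|r\|.
\]
This tends to zero as $n\to\infty$, because $r$ contains only modes of $g$ with
$\lambda_k>n/T$.

\smallskip
\emph{Endpoint.} In particular $f\in L^2(-T,0;H)$, so that $u\in\cW(-T,0)$ by Theorem
\ref{classical}. Hence $v$ is continuous at $0$. Since $|v(t)|^2/t^2$ is integrable,
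$v(0)=0$.

\smallskip
\emph{Regularity.} We have $|f|_\beta^2\le2|\Pi g|_\beta^2+2\mu^{2+\beta}|v|^2$. So
\eqref{key} with $s=\beta$ gives
\[
\int_{-T}^0|f|_\beta^2\,dt
\le16\int_{-T}^0\big(|\Pi g|_\beta^2+\mu^\beta|r|^2\big)\,dt
\le16\,n^\beta J(g)<\infty .\qedhere
\]
\end{proof}

\section{The quasi-potential}\label{sec-quasi}

We now show that $U(\phi)$ can be computed over tame paths, provided that one tame path
ends at $\phi$. That path need not start from $0$.

\begin{lemma}\label{excursion}
Assume that $\gamma\in\cW(-a,0)$ is tame and $\gamma(0)=\phi$. Then $U(\phi)$ is finite,
and it is the infimum of the action over the tame paths from $0$ to $\phi$.
\end{lemma}

\begin{proof}
The path $(1+t/a)\gamma(t)$ leads from $0$ to $\phi$, so $U(\phi)<\infty$. Let
$u\in\cW(-T,0)$ be any path from $0$ to $\phi$. For $0<\tau<a$, define
\[
w(t)=\begin{cases}
u(t+2\tau), & -T-2\tau\le t\le-2\tau,\\
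\gamma(-t-2\tau), & -2\tau\le t\le-\tau,\\
\gamma(t), & -\tau\le t\le0.
\end{cases}
\]
The pieces agree at the junctions, so $w$ is a path from $0$ to $\phi$. It is tame,
because it coincides with $\gamma$ near $0$. By the parallelogram identity,
\[
S_{-T-2\tau}(w)=S_{-T}(u)+\int_{-\tau}^0\big(|\gamma'|^2+|A\gamma+B(\gamma)|^2\big)\,dt,
\]
and the last integral tends to zero with $\tau$.
\end{proof}

\begin{lemma}\label{exists}
Let $\phi\in V_{1+\beta}$, and assume that $\beta<3/2$ or that the boundary conditions
are periodic. Then $\gamma(t)=e^{tA}\phi$, $t\in[-1,0]$, is a tame path.
\end{lemma}

\begin{proof}
We have $\gamma'=A\gamma$ and, expanding in the basis $\{e_k\}$,
\[
|\gamma(t)|_{1+\beta}\le|\phi|_{1+\beta},\qquad
\int_{-1}^0|A\gamma|_\beta^2\,dt\le\frac12|\phi|^2_{1+\beta}.
\]
Thus $\gamma$ is a path and $\cH(\gamma)=2A\gamma+B(\gamma)$, where $J(A\gamma)<\infty$ by
\eqref{J} with $\alpha=\beta$. Again by \eqref{J}, it suffices to bound $B(\gamma(t))$ in
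$V_\alpha$, uniformly in $t$, for some $\alpha\in[0,\beta]$ with $\alpha>\beta-1$.

If $\beta<1$, we take $\alpha=0$, since
$|B(\gamma)|\le|\gamma|_{L^\infty}|\gamma|_1\le c\,|\phi|_{1+\beta}^2$. This case
contains the whole range treated in \cite{BCF}.

If $1\le\beta<3/2$, then $\gamma$ is bounded in $H^2$, so $(\gamma\cdot\nabla)\gamma$ is
bounded in $H^1$. The projection $P$ is bounded in $H^1$ \cite[Remark I.1.6]{T01}, and
$V_\alpha=H\cap H^\alpha$ for $0\le\alpha<1/2$ \cite{FM,Fu}. So any
$\alpha\in(\beta-1,1/2)$ will do.

On the torus, $V_s=H\cap H^s$ and $P$ is bounded in $H^s$ for all $s\ge0$. Since
$H^{1+\beta}\cdot H^\beta\subset H^\beta$, we can take $\alpha=\beta$.
\end{proof}

\section{Convergence of $U_\delta$ to $U$}\label{sec-conv}

\begin{theorem}\label{thm}
Under Assumption \ref{Q}, we have
\[
\lim_{\delta\to0}U_\delta(\phi)=U(\phi)<\infty
\]
in each of the following cases:
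\begin{enumerate}
\item[(i)] $\phi\in D(A^{\frac{1+\beta}2})$, and $\beta<3/2$ or the boundary conditions
are periodic;
\item[(ii)] $\beta>0$ is arbitrary, and $U_\delta(\phi)<\infty$ for some $\delta\in(0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases some tame path ends at $\phi$. In case (i) this is Lemma \ref{exists}. In
case (ii) some path ending at $\phi$ has its force in $L^2(-T,0;V_\beta)$, and it is tame
by \eqref{J}. So Lemma \ref{excursion} applies.

Let $w\in\cW(-T,0)$ be any tame path from $0$ to $\phi$, and let $u_n$ be given by
Proposition \ref{feedback}. By \eqref{dom},
\[
\limsup_{\delta\to0}U_\delta(\phi)\le\lim_{\delta\to0}S^\delta_{-T}(u_n)=S_{-T}(u_n),
\]
and the right-hand side tends to $S_{-T}(w)$ as $n\to\infty$. Taking the infimum over
$w$, we get $\limsup_{\delta\to0}U_\delta(\phi)\le U(\phi)<\infty$ from Lemma
\ref{excursion}. Since $U_\delta\ge U$, the theorem follows.
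\end{proof}

\begin{remark}
If $\beta<1/2$, and one grants the fractional estimate
$|B(u)|_\beta\le c|u|_2|u|_{1+\beta}$ of \cite[Proposition 2.5]{BCF}, the force can also
be regularized by truncation. With $P_n$ the projection onto the first $n$ modes, one
replaces $u$ by $P_nu+(1+t/T)e^{tA}(I-P_n)\phi$. This is a finite time version of the
density argument in \cite[Lemma 8.2]{BCF}. In a bounded domain that estimate fails from
$\beta=1/2$ on, as Step 2 of the appendix shows. The feedback avoids it, because
\eqref{loop} prescribes the force and not the path.
\end{remark}

\section{Application to the exit problem}

The exponential rate of the mean exit time from a suitable domain $D\subset H$ is
$\inf_{\partial D}U_\delta$ \cite[Theorem 9.4]{BCF}; we do not reprove this. The limit of
the rate as $\delta\searrow0$ is found in \cite[Theorem 9.10]{BCF} by a second
$\Gamma$-convergence argument. It also follows directly from Theorem \ref{thm}.

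\begin{corollary}
Let $\beta$ be as in Theorem \ref{thm}(i). If $\partial D\cap V_{1+\beta}$ is dense in
$\partial D\cap V$ for the norm of $V$, then
\[
\lim_{\delta\to0}\,\inf_{\partial D}U_\delta=\inf_{\partial D}U.
\]
\end{corollary}

\begin{proof}
Let $u\in\cW(-T,0)$ lead from $0$ to some $\phi\in\partial D$. Then $\phi\in V$, and we
choose $\phi_j\in\partial D\cap V_{1+\beta}$ converging to $\phi$ in $V$. The paths
$u_j(t)=u(t)+(1+t/T)e^{tA}(\phi_j-\phi)$ lead from $0$ to $\phi_j$ and converge to $u$ in
$\cW(-T,0)$. By Theorem \ref{thm},
\[
\limsup_{\delta\to0}\,\inf_{\partial D}U_\delta\le U(\phi_j)\le S_{-T}(u_j)
\longrightarrow S_{-T}(u).
\]
We take the infimum over $u$ and recall that $U_\delta\ge U$.
\end{proof}

\appendix

\section{Sharpness of the range of $\beta$}\label{app}

This appendix is not used in the proof of Theorem \ref{thm}. It shows that the
restriction in case (i) cannot be removed. The obstruction is a compatibility condition
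at the final time, similar to those studied at the initial time in \cite{T82}.

\begin{proposition}
Assume Dirichlet boundary conditions and $\beta\ge3/2$. Then there is
$\phi\in\bigcap_sV_s$ such that $U(\phi)<\infty$ and $U_\delta(\phi)=\infty$ for all
$\delta\in(0,1]$.
\end{proposition}

\begin{proof}
Let $\phi$ be a smooth, compactly supported, divergence free field with
\begin{equation}\label{aniso}
\int_\cO\phi_1^2\,dx\ne\int_\cO\phi_2^2\,dx .
\end{equation}
For instance, take $\phi=\nabla^\perp(\chi(x)\sin mx_1)$ with $0\ne\chi\in C_c^\infty(\cO)$
and $m$ large. The field $A\phi=-\Delta\phi$ is again smooth, compactly supported and
divergence free, so $\phi\in V_s$ for all $s$. The path $(1+t)\phi$ shows that
$U(\phi)<\infty$.

\smallskip
\emph{Step 1. If $U_\delta(\phi)<\infty$ for some $\delta>0$, then $B(\phi)\in V_{1/2}$.}
Let $u$ be a path from $0$ to $\phi$ with force $f\in L^2(-T,0;V_{3/2})$. We write
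$u=y-z$, where
\[
y(t)=\int_{-T}^te^{-(t-s)A}f(s)\,ds,\qquad z(t)=\int_{-T}^te^{-(t-s)A}B(u(s))\,ds .
\]
Expanding in the basis $\{e_k\}$, we see that
$y\in C([-T,0];V_{5/2})\cap H^1(-T,0;V_{3/2})$. For $z$ we use the bound
$|A^\theta e^{-tA}x|\le c\,t^{-\theta}|x|$. Ladyzhenskaya's inequality gives
$|B(u)|\le c|u|_1^{3/2}|u|_2^{1/2}$, so $B(u)\in L^4(-T,0;H)$. By H\"older's inequality,
$z$ is bounded in $V_{5/4}\subset L^\infty$. Hence $B(u)$ is bounded in $H$, and $z$ is
bounded in $V_{5/3}$. From
\[
z(0)-z(t)=(e^{tA}-I)z(t)+\int_t^0e^{sA}B(u(s))\,ds
\]
we get $|z(0)-z(t)|_1\le c|t|^{1/3}$. Therefore $|u(t)-\phi|_1\le c|t|^{1/3}$, and
\[
|B(u(t))-B(\phi)|\le|u(t)|_{L^\infty}|u(t)-\phi|_1+|\nabla\phi|_{L^\infty}|u(t)-\phi|
\le c|t|^{1/3}.
\]
Finally,
\[
A^{-1}B(\phi)=y(0)-\phi+A^{-1}e^{-TA}B(\phi)
-\int_{-T}^0e^{sA}\big(B(u(s))-B(\phi)\big)\,ds .
\]
Every term on the right lies in $V_{5/2}$, the last one because $|s|^{1/3-5/4}$ is
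integrable. Thus $B(\phi)\in V_{1/2}$.

\smallskip
\emph{Step 2. $B(\phi)\notin V_{1/2}$.} Let $d$ be the distance to $\partial\cO$. Hardy's
inequality gives $V\subset L^2(d^{-2}dx)$, and interpolation gives
$V_{1/2}\subset L^2(d^{-1}dx)$. So a field in $V_{1/2}$ that is continuous on
$\overline\cO$ vanishes on $\partial\cO$.

Now $B(\phi)=(\phi\cdot\nabla)\phi-\nabla p$, where $p\in C^\infty(\overline\cO)$ solves a
Neumann problem. If $B(\phi)\in V_{1/2}$, then $\nabla p=0$ on $\partial\cO$, so $p$ is
constant on each boundary curve. The field $h(x)=(x_1,-x_2)$ is a gradient, hence
orthogonal to $H$. It is also divergence free in $\mathbb{R}^2$, so its flux through each
boundary curve is zero. With $\nu$ the outer normal, we obtain
\[
0=\int_\cO B(\phi)\cdot h\,dx
=-\int_\cO(\phi_1^2-\phi_2^2)\,dx-\int_{\partial\cO}p\,h\cdot\nu\,d\sigma
=-\int_\cO(\phi_1^2-\phi_2^2)\,dx ,
\]
which contradicts \eqref{aniso}. This last computation is an analogue of the moment
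identities of Dobrokhotov and Shafarevich \cite{DS}.
\end{proof}

\end{document}
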